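\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\GWp}{\mathsf{W}_p^{(\sigma)}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
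\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Smooth Wasserstein distances in high dimensions]{Quasi-polynomial estimation of smooth $p$-Wasserstein distances between log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian smoothing gives the empirical Wasserstein distance a parametric rate in each fixed dimension $d$, but the number of observations it needs remains exponential in $d$, even for Gaussian data. We show that a different estimator avoids this cost on the whole class of log-concave distributions. The smooth $p$-Wasserstein distance can be estimated within $\epsilon$, and the smoothed distribution can be learned within $\epsilon$ in total variation, from $d^{\mathrm{polylog}(d/\epsilon)}$ observations. No polynomial number suffices. Without smoothing, constant accuracy requires $\exp(d^{c})$ observations, while any fixed relative accuracy requires only polynomially many. For strongly log-concave distributions, and more generally when all exponential tilts have bounded covariance, the smoothed distribution can be learned in quasi-polynomial time by a diffusion model with a polynomial score. This rests on a dimension-free theory of polynomial approximation, which also yields a Jackson inequality with the Gaussian rate for every strongly log-concave measure.
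\end{abstract}

\keywords{Curse of dimensionality, Gaussian smoothing, log-concave distribution, polynomial approximation, score matching, Wasserstein distance}

\maketitle

\section{Introduction}

\subsection{Overview}
For $1\le p<\infty$, the $p$-Wasserstein distance between probability measures $\mu,\nu$ on $\R^d$ with finite $p$th moments is
\[
\Wp(\mu,\nu)=\inf\big\{(\E|X-Y|^p)^{1/p}: X\sim\mu,\ Y\sim\nu\big\}.
\]
When $d$ is large, the empirical measure $\hat\mu_n$ of $n$ observations from $\mu$ typically lies at distance of order $n^{-1/d}$ from $\mu$ \cite{Dud69,FG15}. This motivated the smooth distance $\GWp(\mu,\nu)=\Wp(\mu*\gamma_\sigma,\nu*\gamma_\sigma)$, where $\gamma_\sigma=N(0,\sigma^2I_d)$ \cite{GGNP20,NGK21}. Goldfeld, Kato, Nietert, and Rioux \cite{GKNR24} proved that, under a tail condition, its empirical version has a limit distribution at rate $\sqrt n$ in every fixed dimension. They applied this to generative modeling, and closed with questions about the role of $d$ and about computation.

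Behind these results is the hope that smoothing makes optimal transport statistically tractable when $d$ is large. Limit theorems in fixed dimension cannot decide this. Indeed, $\GWp(\hat\mu_n,\mu)$ stays of order $\sqrt d$ until $n$ is exponential in $d$, already for the standard Gaussian (Remark~\ref{rem:plugin}). One must therefore ask whether \emph{any} estimator avoids the exponential cost on a natural nonparametric model without low-dimensional structure.

This paper answers the question for log-concave distributions. Let $\cL_d$ be the class of log-concave probability measures on $\R^d$ with mean of norm at most $\sqrt d$ and covariance at most $I_d$. For $\sigma\ge0$, let $\nn_\sigma(d,\epsilon)$ be the least $n$ for which some estimator $\widehat\W$, based on $n$ independent observations from each of $\mu$ and $\nu$, satisfies
\[
\sup_{\mu,\nu\in\cL_d}\E\big|\widehat\W-\GWp(\mu,\nu)\big|\le\epsilon .
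\]
The case $\sigma=0$ refers to classic $\Wp$. We also consider the class $\cS_d(K)$ of measures whose exponential tilts all have covariance at most $KI_d$ (Definition~\ref{def:stable}). It includes strongly log-concave laws, bounded product laws, and high-temperature Ising models.

\begin{theorem}[Main results]\label{thm:main}
Let $1\le p<\infty$, $\sigma>0$, and $K\ge1$. There are positive constants $c,C,d_0$, depending only on $p,\sigma$, and in Part (iv) on $K$, such that the following hold for all $d\ge2$ and $0<\epsilon\le1/2$.
\begin{enumerate}[(i)]
\item (Upper bound) If $n\ge d^{\,C\log^6(d/\epsilon)}$, there is an $\cL_d$-valued estimator $\tilde\mu_n$ with
\[
\sup_{\mu\in\cL_d}\E\big[\GWp(\tilde\mu_n,\mu)+\TV(\tilde\mu_n*\gamma_\sigma,\mu*\gamma_\sigma)\big]\le\epsilon/2 .
\]
In particular, $\nn_\sigma(d,\epsilon)\le\lceil d^{\,C\log^6(d/\epsilon)}\rceil$.

\item (Lower bound) If $d\ge d_0$ and $\epsilon\ge\exp(-d^{1/50})$, then
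\[
\nn_\sigma(d,\epsilon)\ge d^{\,c\log(d/\epsilon)} .
\]

\item (Classic distance) We have
\[
\nn_0(d,1)\ge\exp(d^{1/50})\ \text{ for } d\ge d_0,\qquad\text{and}\qquad \nn_0(d,\epsilon\sqrt d)\le d^{\,C\epsilon^{-8p}} .
\]

\item (Algorithm) There is an algorithm which, from $n=\lceil d^{\,C\log^5(d/\epsilon)}\rceil$ observations, constructs a sampler for a distribution $\hat Q$ with
\[
\sup_{\mu\in\cS_d(K)}\E\big[\Wp(\hat Q,\mu*\gamma_\sigma)+\TV(\hat Q,\mu*\gamma_\sigma)\big]\le\epsilon .
\]
Training, and drawing one sample, take $n^{O(1)}$ arithmetic operations and Gaussian draws.
\end{enumerate}
Both lower bounds remain valid when $\nu=N(0,I_d/2)$ is known and $\mu$ is centered and $1$-strongly log-concave.
\end{theorem}

Parts (i) and (ii) show that the sample complexity of the smooth distance is quasi-polynomial in the dimension and is not polynomial. By Part (iii), smoothing is responsible for this gain: at constant accuracy, it lowers the sample complexity from at least $\exp(d^{1/50})$ to $\exp(O(\log^7d))$. The $\Wp$-diameter of $\cL_d$ is of order $\sqrt d$, so Part (iii) also says that classic $\Wp$ can be estimated to any fixed relative accuracy from polynomially many observations.

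To prove Part (i), we show that every smoothed log-concave law is close to the image of a Gaussian under a polynomial map of polylogarithmic degree. This bounds the metric entropy of the class, but gives no efficient method. For Part (iv) we need the score of $\mu*\gamma_\sigma$ to be close to a low-degree polynomial under $\mu*\gamma_\sigma$ itself. This measure can be almost singular to every Gaussian, so Hermite expansions are unavailable. The main idea is to take a function orthogonal to low-degree polynomials and add more and more noise. Its decay rate is easy to compute as the noise tends to infinity, and a monotonicity formula carries that rate back to finite noise. The constants that depend on $d$ disappear in the limit.

\subsection{Literature review}
Parametric rates for empirical $\GWp$ were proved in \cite{GGNP20,NGK21}, with constants exponential in $d$. Limit theory was developed in \cite{GKNR24}, and under polynomial moment conditions in \cite{YZ26}. For classic $\Wp$, minimax bounds over general distributions appear in \cite{NR22,KW26}, efficient inference for smooth densities in \cite{MBNW24}, and null limit laws on the torus in \cite{FM26,Fen26}. These results do not give subexponential sample sizes on $\cL_d$. Neither does log-concave density estimation, whose squared Hellinger risk is of order $n^{-2/(d+1)}$ up to logarithms \cite{KS16,KDR19}.

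The closest algorithmic results are those of Gatmiry, Kelner, and Lee \cite{GKL24} and Chen, Kontonis, and Shah \cite{CKS24}, who learn Gaussian mixtures by fitting piecewise polynomial scores. The former obtain quasi-polynomial time when the mixing measure lies in polynomially many balls of constant radius. Our algorithm follows the same plan. A measure in $\cS_d(K)$, however, may need exponentially many such balls, and the approximation theory is different. Some structure is needed for efficient learning, since Lipschitz images of simple distributions can be cryptographically hard to learn \cite{CLLM22}. To our knowledge, no subexponential bound as in Part (i) or (iv) was known, even for strongly log-concave distributions.

Several of our tools come from earlier work. The transport map is the heat flow map of Kim and Milman \cite{KM12}. We bound its first derivative through Eldan's stochastic localization \cite{Eld13}, as Mikulincer and Shenfeld \cite{MS24} did for the Brownian transport map, using estimates of Klartag and Lehec \cite{KL22,KL24} and Guan \cite{Gua24}. For log-concave measures, monotonicity of the Rayleigh quotient under Gaussian convolution is due to Klartag and Putterman \cite{KP23}; it is a relative of parabolic frequency monotonicity \cite{Poo96}. We keep the curvature term in their computation and combine it with the limit of infinite noise. Corollary~\ref{cor:jackson} then shows that the Gaussian approximation rate, which Bizeul \cite{Biz25} takes as a hypothesis in Lipschitz regression, holds for all strongly log-concave measures.

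\subsection{Organization}
Section~\ref{sec:background} contains the required facts on distances, tilts, and cumulants. Parts (i)--(iii) of Theorem~\ref{thm:main} are derived in Section~\ref{sec:sample}, and Part (iv) in Section~\ref{sec:gen}. The propositions on which they rest are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists open questions, and the Appendix proves three auxiliary statements.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or tensor. A symmetric tensor $T$ of order $k\ge2$ defines a linear map $(\R^d)^{\otimes i}\to(\R^d)^{\otimes(k-i)}$ for each $1\le i<k$, and $\|T\|_\star$ is the largest operator norm of these maps. The standard Gaussian measure in any dimension is $\gamma$, and $G_\#$ denotes pushforward by $G$. The space of polynomials of degree at most $m$ is $\Pol_m$. Total variation is $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. A measure is $t$-strongly log-concave if it has a density $e^{-V}$ with $V-t|\cdot|^2/2$ convex. Estimators may be randomized. The constants $c,C$ may change from line to line and depend at most on $p,\sigma,K$, unless stated otherwise.

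\section{Background}\label{sec:background}

\subsection{Wasserstein distances and total variation}
If $P$ and $Q$ have $2p$th moments at most $R^{2p}$, then
\begin{equation}\label{eq:compare}
\Wp(P,Q)\le2R\big(\W_1(P,Q)/R\big)^{1/(2p)},\qquad \Wp(P,Q)\le2R\,\TV(P,Q)^{1/(2p)} .
\end{equation}
Both follow from the Cauchy--Schwarz inequality, applied to a $\W_1$-optimal and to a maximal coupling. Comparing Gaussians with different means also gives
\begin{equation}\label{eq:tv}
\TV(P*\gamma_\tau,Q*\gamma_\tau)\le\W_1(P,Q)/\tau .
\end{equation}
By Borell's lemma, if $\mu\in\cL_d$, $\sigma\geq0$, and $Y\sim\mu*\gamma_\sigma$, then
\begin{equation}\label{eq:borell}
\E\exp\big(|Y|/(C\sqrt d)\big)\le2 .
\end{equation}
For such measures, \eqref{eq:compare} thus holds with $R=C\sqrt d$.

\subsection{Tilted measures and stochastic localization}
For $t\ge0$ and $\theta\in\R^d$, let $\mu_{t,\theta}$ be the probability measure proportional to $e^{\langle\theta,x\rangle-t|x|^2/2}\,d\mu(x)$, whenever this has finite mass. Let $a_t(\theta)$ and $A_t(\theta)$ be its mean and covariance. Take $X\sim\mu$ and an independent Brownian motion $B$, and put $\theta_t=tX+B_t$. The conditional law of $X$ given $(\theta_u)_{u\le t}$ is $\mu_{t,\theta_t}$. For the measures considered here, $a_t(\theta_t)$ is a square-integrable martingale and
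\begin{equation}\label{eq:sl}
d\theta_t=a_t(\theta_t)\,dt+d\tilde B_t,\qquad \frac{d}{dt}\E|a_t(\theta_t)|^2=\E\Tr A_t(\theta_t)^2,
\end{equation}
where $\tilde B$ is a Brownian motion; see \cite{Eld13,KP23,KL24}.

\begin{lemma}[Covariance process]\label{lem:cov}
There is a universal constant $C_0\ge1$ such that the following hold for every log-concave $\mu$ on $\R^d$, $d\ge2$, with mean zero and identity covariance.
\begin{enumerate}[(i)]
\item (\cite[Section 7]{KL24}; see also \cite{KL22,Kla23}) If $0<t\le1/(C_0\log^2d)$, then $\Prob(\|A_t(\theta_t)\|_{\op}\ge2)\le e^{-1/(C_0t)}$.
\item (\cite{Gua24}; see also \cite{KL25}) For all $t>0$, $\E\Tr A_t(\theta_t)^2\le C_0d$.
\end{enumerate}
\end{lemma}

Part (ii) of the lemma is used only for the upper bound in Theorem~\ref{thm:main}(iii). The next definition is a version of conditions studied in \cite{ES22,CE22}.

\begin{definition}[Tilt stability]\label{def:stable}
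A probability measure $\mu$ with everywhere finite Laplace transform is \emph{$K$-tilt-stable} if $A_t(\theta)\preceq KI_d$ for all $t\ge0$ and $\theta\in\R^d$. The class $\cS_d(K)$ consists of the $K$-tilt-stable measures with mean of norm at most $\sqrt d$.
\end{definition}

The case $t=0$ gives $\E e^{\langle\theta,X-\E X\rangle}\le e^{K|\theta|^2/2}$, so these measures are sub-Gaussian.

\begin{example}
Every $1$-strongly log-concave measure and every product measure on $[-1,1]^d$ is $1$-tilt-stable. A measure supported in a ball of radius $R$ is $R^2$-tilt-stable. The Ising measure on $\{\pm1\}^d$ with weights $e^{\langle x,Jx\rangle/2+\langle h,x\rangle}$, where $0\preceq J\preceq\beta I_d$ and $\beta<1$, is $(1-\beta)^{-1}$-tilt-stable \cite{EKZ22}.
\end{example}

\subsection{Cumulants and the Poincar\'e inequality}
We say that $\nu$ satisfies the Poincar\'e inequality with constant $\lambda$ if $\Var_\nu f\le\lambda^2\int|\nabla f|^2d\nu$ for smooth $f$. A $t$-strongly log-concave measure does so with $\lambda=t^{-1/2}$ \cite{BL76}. The cumulant tensor $\kappa_k(\nu)$ is the $k$th derivative at zero of the logarithmic Laplace transform of $\nu$.

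\begin{lemma}[Derivatives of tilted expectations]\label{lem:cum}
Suppose that $\nu$ has an everywhere finite Laplace transform and satisfies the Poincar\'e inequality with constant $\lambda$. Then
\begin{enumerate}[(i)]
\item $\big|\nabla_\theta^k\int g\,d\nu_{0,\theta}\big|\le k!\,\lambda^k\|g\|_{L^2(\nu)}$ at $\theta=0$, for $g\in L^2(\nu)$ and $k\ge1$;
\item $\|\kappa_k(\nu)\|_\star\le k!\,\lambda^k$ for $k\ge2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:cum}.

\section{Sample complexity theory}\label{sec:sample}

We first reduce estimation to approximation by polynomial images of a Gaussian. We then state the approximation result, and end with the lower bounds.

\subsection{Preliminaries}
The following lemma is an instance of Yatracos' minimum distance method \cite{Yat85}. It is proved in Appendix~\ref{app:select}.

\begin{lemma}[Estimation from approximation]\label{lem:select}
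Let $\sigma\ge0$, $m\ge1$, and $0<\eta\le\sqrt d$. Suppose that for each $\mu\in\cL_d$ there is a polynomial map $G:\R^{2d}\to\R^d$ of degree at most $m$ with
\begin{equation}\label{eq:generator}
\|G\|_{L^2(\gamma)}\le C_*\sqrt d,\qquad \W_1(G_\#\gamma,\mu*\gamma_\sigma)\le C_*\eta .
\end{equation}
If $n\ge3d^{4m}(\sqrt d/\eta)^3$, then some $\cL_d$-valued estimator satisfies $\E\W_1^{(\sigma)}(\tilde\mu_n,\mu)\le C\eta$ for all $\mu\in\cL_d$, where $C$ depends only on $C_*$ and $\sigma$.
\end{lemma}

\subsection{Upper bounds}

\begin{proposition}[Polynomial generators]\label{prop:gen}
The hypothesis of Lemma~\ref{lem:select} holds, with $C_*$ depending only on $\sigma$, in each of the following cases:
\begin{enumerate}[(i)]
\item $\sigma>0$, $0<\eta\le1/2$, and $m=\lceil C\log^6(d/\eta)\rceil$;
\item $\sigma=0$, $\eta=\delta\sqrt d$ with $0<\delta\le1/2$, and $m=\lceil\delta^{-4}\rceil$.
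\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}, Parts (i) and (iii)]
Use Proposition~\ref{prop:gen}(i) and Lemma~\ref{lem:select} with smoothing parameter $\tau=\sigma/\sqrt2$, so that $\E\W_1^{(\tau)}(\tilde\mu_n,\mu)\le C\eta$. We have $\gamma_\sigma=\gamma_\tau*\gamma_\tau$ and $\W_1^{(\sigma)}\le\W_1^{(\tau)}$. By \eqref{eq:compare}, \eqref{eq:tv}, and Jensen's inequality, the risk in Part (i) is at most $C\sqrt d\,\eta^{1/(2p)}$. Take $\eta=(\epsilon/d)^{C'}$ with $C'$ large. By the triangle inequality, $\GWp(\tilde\mu_n,\tilde\nu_n)$ then estimates the distance with risk at most $\epsilon$.

For $\sigma=0$, Proposition~\ref{prop:gen}(ii) gives $\E\Wp(\tilde\mu_n,\mu)\le C\sqrt d\,\delta^{1/(2p)}$ in the same way, once $n\ge3d^{4\lceil\delta^{-4}\rceil}\delta^{-3}$. Take $\delta=c\epsilon^{2p}$.
\end{proof}

\begin{remark}[Failure of the empirical measure]\label{rem:plugin}
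Let $\mu=\gamma$, let $f$ be the distance to $\{X_1,\dots,X_n\}$, and fix $\sigma<u<\sqrt{1+\sigma^2}$. The mean of $f$ under $\hat\mu_n*\gamma_\sigma$ is at most $\sigma\sqrt d$. By Anderson's inequality and the chi-squared tail bound, every ball of radius $u\sqrt d$ has $(\mu*\gamma_\sigma)$-measure at most $e^{-cd}$. Thus, for every sample,
\[
\GWp(\hat\mu_n,\mu)\ge\W_1^{(\sigma)}(\hat\mu_n,\mu)\ge\big(u(1-ne^{-cd})-\sigma\big)\sqrt d .
\]
\end{remark}

\subsection{Lower bounds}
Put $b=\lfloor d^{1/22}\rfloor$ and $\nu=N(0,I_d/2)$.

\begin{proposition}[Undetectable perturbations]\label{prop:lower}
Let $d$ exceed a universal constant, and let $\sigma\ge0$ and $2\le m\le\sqrt b$. Let $\chi:\R\to[-1,1]$ be smooth and odd, with $|\chi'|^2\le b$ and $|\chi''|\le b$. Put $\varrho=\E[\chi(U)\chi(U+\sigma Z)]$, where $U\sim N(0,1/2)$ and $Z\sim N(0,1)$ are independent. There is a random, centered, $1$-strongly log-concave measure $\mu_\xi$ such that
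\begin{enumerate}[(i)]
\item $\W_1^{(\sigma)}(\mu_\xi,\nu)\ge d^{1/4}\varrho^m/6$ for every $\xi$;
\item $\TV(\E_\xi\mu_\xi^{\otimes n},\nu^{\otimes n})\le1/10$ whenever $n\le b^{m/4}/(10d)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}, Parts (ii) and (iii)]
Suppose that $d^{1/4}\varrho^m/6\ge10\epsilon$. Thresholding an estimator of risk $\epsilon$ at $5\epsilon$ tests $\mu=\nu$ against $\mu=\mu_\xi$ with both error probabilities at most $1/5$. By Proposition~\ref{prop:lower}(ii), this requires $n>b^{m/4}/(10d)$.

For Part (ii), take $\chi=\sin$. Then $\varrho=e^{-\sigma^2/2}(1-e^{-1})/2$. Set $m=\lfloor\log(d/\epsilon)/(8\log(1/\varrho))\rfloor$. For large $d$ and the stated range of $\epsilon$, we have $2\le m\le\sqrt b$ and $d^{1/4}\varrho^m\ge(d\epsilon)^{1/8}\ge60\epsilon$. Also $b^{m/4}/(10d)\ge d^{\,c\log(d/\epsilon)}$.

For Part (iii), take $\sigma=0$, $m=\lfloor\sqrt b\rfloor$, and $\chi(x)=\tanh(mx)$. The density of $U$ is at most $1$ and $\int(1-\chi^2)\,dx=2/m$, so $\varrho\ge1-2/m$ and $\varrho^m\ge c$. The argument therefore applies at accuracy $1$, and $b^{m/4}/(10d)\ge\exp(d^{1/50})$ for large $d$.
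\end{proof}

\begin{remark}[Onset of the parametric rate]
Apply Part (ii) with $\epsilon=\frac12n^{-1/(c\log d)}$. For large $d$ and all $n\le\exp(d^{1/50})$, every estimator of $\GWp$ has worst-case risk at least $\frac12n^{-1/(c\log d)}$. In particular, no estimator has a risk bound $d^{C}n^{-1/2}$, even over strongly log-concave laws.
\end{remark}

\section{Generative modeling with polynomial scores}\label{sec:gen}

\subsection{Dimension-free polynomial approximation}\label{sec:approx}
Let $X\sim\mu$ be sub-Gaussian and put $Y_s=X+B_s$. Denote the law of $Y_s$ by $\pi_s$, its density for $s>0$ by $e^{-\psi_s}$, and the norm of $L^2(\pi_s)$ by $\|\cdot\|_s$. Differentiation gives
\begin{equation}\label{eq:tweedie}
\nabla\psi_s(y)=\frac{y-a_{1/s}(y/s)}{s},\qquad
\nabla^2\psi_s(y)=\frac{I_d}{s}-\frac{A_{1/s}(y/s)}{s^2},
\end{equation}
and $\nabla^k\psi_s(y)=-s^{-k}\kappa_k(\mu_{1/s,y/s})$ for $k\ge3$. Given an initial time $s_0\ge0$ and a function $g$, write
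\[
g_s(y)=\E[g(Y_{s_0})\mid Y_s=y],\qquad s\ge s_0 .
\]

\begin{proposition}[Decay under noise]\label{prop:freq}
Let $\omega:[s_0,\infty)\to(0,\infty)$ be continuously differentiable, with $\omega(s)/s\to1$ as $s\to\infty$. Suppose that $\nabla^2\psi_s\succeq(\log\omega)'(s)I_d$ for $s>s_0$. If $g$ has polynomial growth and is orthogonal to $\Pol_m$ in $L^2(\pi_{s_0})$, then
\[
\|g_s\|_s^2\le\|g\|_{s_0}^2\exp\Big(-(m+1)\int_{s_0}^s\frac{du}{\omega(u)}\Big),\qquad s\ge s_0 .
\]
\end{proposition}

By \eqref{eq:tweedie}, a $K$-tilt-stable measure satisfies the hypothesis with any $s_0>0$ and $\omega(s)=se^{K/s}$. A $1$-strongly log-concave measure has $A_t\preceq I_d/(1+t)$, so we may take $s_0=0$ and $\omega(s)=1+s$. In that case the bound is $(1+s)^{-(m+1)}\|g\|_0^2$, and Hermite polynomials of degree $m+1$ attain it when $\mu=\gamma$. The following consequence, proved in Appendix~\ref{app:jackson}, is not needed for Theorem~\ref{thm:main}.

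\begin{corollary}[Jackson inequality]\label{cor:jackson}
If $\mu$ is $1$-strongly log-concave and $f$ is Lipschitz, then for all $m\geq0$,
\[
\inf_{P\in\Pol_m}\int(f-P)^2d\mu\le\frac{4}{m+3}\int|\nabla f|^2d\mu .
\]
\end{corollary}

A rate of $1/m$ is too slow for our purpose, because errors add over the $d$ coordinates of the score. The score admits a much better rate.

\begin{proposition}[Approximation of the score]\label{prop:score}
If $\mu$ is $K$-tilt-stable and $s\ge\sigma^2$, then for every coordinate $i$ and every $m\ge1$,
\[
\inf_{P\in\Pol_m}\|\partial_i\psi_s-P\|_s\le4s^{-1/2}\exp(-c\,m^{1/5}),
\]
where $c>0$ depends only on $K/\sigma^2$.
\end{proposition}

\subsection{The algorithm}
We learn the drift in \eqref{eq:sl} by least squares and then run the Euler scheme. For $0<\eta\le1/2$, set
\[
T=\sigma^{-2},\quad N=\lceil d/\eta^2\rceil,\quad h=T/N,\quad t_i=ih,\quad M=d^{3/2}/\eta,\quad m=\lceil C\log^5(d/\eta)\rceil .
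\]
Let $[\cdot]_M$ denote coordinatewise truncation to $[-M,M]$, and draw independent $Z_1,\dots,Z_n\sim\gamma$.
\begin{enumerate}[1.]
\item For $0\le i<N$, let $P_i$ minimize $\sum_{l=1}^n|[X_l]_M-P(t_iX_l+\sqrt{t_i}Z_l)|^2$ over $P\in(\Pol_m)^d$. Put $\hat a_i=[P_i]_M$.
\item To draw a sample, set $\hat\theta_0=0$ and $\hat\theta_{i+1}=\hat\theta_i+h\hat a_i(\hat\theta_i)+\sqrt h\,\xi_i$, with fresh $\xi_i\sim\gamma$.
\item Return $\hat\theta_N/T$ if its norm is at most $R=C\sqrt d\log(1/\eta)$, and return $0$ otherwise.
\end{enumerate}
Let $\hat Q$ be the law of the output, given the outcome of the first step.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part (iv)]
We use Theorem 11.3 in \cite{GKKW02}: for responses in $[-M,M]$ with regression function $r$, the truncated least squares estimator over a linear space $\cF$ of dimension $D$ satisfies
\[
\E\|\hat r-r\|^2\le CM^2D(1+\log n)/n+8\inf_{f\in\cF}\|f-r\|^2,
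\]
in $L^2$ of the design distribution. Each coordinate of $X$ has fourth moment at most $Cd^2$. Truncating it therefore changes the regression function by at most $Cd^2/M^2$ in squared norm. For $i\ge1$, we have $\theta_{t_i}/t_i\sim\pi_s$ with $s=1/t_i\in[\sigma^2,1/h]$, so \eqref{eq:tweedie} and Proposition~\ref{prop:score} apply. For $i=0$ the regression function is constant. Summing over coordinates, with $\theta$ independent of the training data,
\[
\E|a_{t_i}(\theta_{t_i})-\hat a_i(\theta_{t_i})|^2\le Cd\Big(\frac{M^2(d+1)^m(1+\log n)}{n}+\frac{d^2}{M^2}+\frac{e^{-2cm^{1/5}}}{h}\Big)\le C\eta^2
\]
once $n\ge d^{\,C\log^5(d/\eta)}$.

The discretization argument is standard \cite{Mon23,BDDD24}. Compare the path law of $\theta$ on $[0,T]$ with that of the continuously interpolated Euler scheme, whose drift is bounded. By Girsanov's theorem and the martingale property of $a_t(\theta_t)$, the expected relative entropy of the former with respect to the latter is at most
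\begin{align*}
\frac12\sum_i\int_{t_i}^{t_{i+1}}\E|a_t(\theta_t)-\hat a_i(\theta_{t_i})|^2dt
&\le\frac h2\sum_i\big(\E|a_{t_{i+1}}(\theta_{t_{i+1}})|^2-\E|a_{t_i}(\theta_{t_i})|^2\big)+C\eta^2\\
&\le hKd/2+C\eta^2\le C\eta^2 .
\end{align*}
Now $\theta_T/T\sim\mu*\gamma_\sigma$, and this measure has mass at most $\eta$ outside the ball of radius $R$. Pinsker's inequality gives $\E\TV(\hat Q,\mu*\gamma_\sigma)\le C\eta$. By \eqref{eq:compare}, $\E\Wp(\hat Q,\mu*\gamma_\sigma)\le CR\eta^{1/(2p)}$. Take $\eta=(\epsilon/d)^{C'}$ with $C'$ large. Training consists of $Nd\le n$ linear least squares problems, each with $n$ rows and at most $n$ columns, which gives the running time.
\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:sample}}

\subsubsection{Proof of Proposition~\ref{prop:gen}}
We may assume that $\mu$ has mean zero and identity covariance, and look for a map on $\R^d$. Indeed, any $X\sim\mu\in\cL_d$ can be written as $x_0+\Sigma^{1/2}X'$, where $\Sigma\preceq I_d$ and $X'$ is log-concave with mean zero and identity covariance. If $\Sigma$ is singular, take $X'$ to be Gaussian on its kernel. Then
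\[
X+\sigma Z\overset{d}{=}x_0+\Sigma^{1/2}(X'+\sigma Z')+\sigma(I_d-\Sigma)^{1/2}Z''
\]
for independent standard Gaussian vectors. A map $G'$ satisfying \eqref{eq:generator} for $X'$ thus gives the map $G(z',z'')=x_0+\Sigma^{1/2}G'(z')+\sigma(I_d-\Sigma)^{1/2}z''$ for $X$.

Let $\rho_t$ be the law of $\sqrt tX+Z$. Differentiating $\E\varphi(\sqrt tX+Z)$ for test functions $\varphi$ shows that
\[
\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0,\qquad v_t(z)=\frac{a_t(\sqrt t z)}{2\sqrt t} .
\]
Since $\mu_{t,\theta}$ is $t$-strongly log-concave and $\nabla^jv_t(z)=\frac12t^{(j-1)/2}\kappa_{j+1}(\mu_{t,\sqrt tz})$, Lemma~\ref{lem:cum}(ii) gives
\begin{equation}\label{eq:velocity}
0\preceq\nabla v_t(z)=\frac{A_t(\sqrt tz)}2\preceq\frac{I_d}{2t},\qquad\|\nabla^jv_t\|_\star\le\frac{(j+1)!}{2t} .
\end{equation}
For $0<t_-\le t\le t_+$, let $S_t$ be the flow of $v_t$ with $S_{t_-}=\mathrm{id}$, and put $S=S_{t_+}$. The field is smooth and globally Lipschitz on this interval. Hence $(S_t)_\#\rho_{t_-}=\rho_t$ \cite[Proposition 8.1.8]{AGS05}, and $S$ is $\sqrt{t_+/t_-}$-Lipschitz.

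\medskip
\underline{Part (i)}. Set
\[
\ell=\log(d/\eta),\quad k=\lceil2\ell\rceil,\quad t_+=\sigma^{-2},\quad t_-=\min\{t_+,\eta^2/d^2\},\quad L=1+\log(t_+/t_-)\le C\ell .
\]

\underline{Step 1}. We replace the initial law by $\gamma$. By Jensen's inequality,
\[
\frac{d\rho_t}{d\gamma}(z)=\E e^{\sqrt t\langle X,z\rangle-t|X|^2/2}\ge e^{-td/2} .
\]
Thus $\gamma\le2\rho_{t_-}$ and $\TV(\gamma,\rho_{t_-})\le\eta^2/d$. Pushing forward and using \eqref{eq:compare} with $p=1$,
\begin{equation}\label{eq:start}
(S_t)_\#\gamma\le2\rho_t,\qquad\|S\|_{L^2(\gamma)}^2\le2(1+t_+)d,\qquad\W_1(S_\#\gamma,\rho_{t_+})\le C\eta .
\end{equation}

\underline{Step 2}. Put $\alpha_t(z)=\|A_t(\sqrt tS_t(z))\|_{\op}\le1/t$ and $J_t=\exp(\frac12\int_{t_-}^t\alpha_u\,du)$. We claim that
\begin{equation}\label{eq:jacobian}
\int J_{t_+}^{2k}\,d\gamma\le(C\ell^2)^k .
\end{equation}
Let $t_0=1/(C_1\ell^2)$ with $C_1\ge C_0$, and let $U=\int_{t_-}^{t_+}\mathbf 1\{t\le t_0,\ \alpha_t>2\}\,dt/t$. Then
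\[
0\le U\le L,\qquad J_{t_+}^2\le e^{2t_0}\max\{1,t_+/t_0\}\,e^U .
\]
Since $\theta_t/\sqrt t\sim\rho_t$, Lemma~\ref{lem:cov}(i) and \eqref{eq:start} give $\int U\,d\gamma\le2Le^{-C_1\ell^2/C_0}$. By Markov's inequality,
\[
\int e^{kU}d\gamma\le e^k+e^{kL}\gamma(U>1)\le e^k+2Le^{kL-C_1\ell^2/C_0} .
\]
As $kL\le C\ell^2$, the last term is at most $1$ for large $C_1$. This proves \eqref{eq:jacobian}.

\underline{Step 3}. We bound the higher derivatives at a fixed $z$. Write the operator norm of $\nabla^iS_t(z):(\R^d)^{\otimes i}\to\R^d$ as $i!\,J_t^i\,x_i(t)$. By the chain rule,
\[
\partial_t\nabla^iS_t=\sum_{\Pi}(\nabla^{|\Pi|}v_t)(S_t)\Big[\bigotimes_{I\in\Pi}\nabla^{|I|}S_t\Big],
\]
where $\Pi$ runs over the partitions of $\{1,\dots,i\}$. Operator norms are multiplicative under tensor products. The one-block term has coefficient of norm $\alpha_t/2$, and $J_t$ is nondecreasing. Gr\"onwall's inequality and \eqref{eq:velocity} therefore give $x_1\le1$ and, for $i\ge2$,
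\[
x_i(t)\le\int_{t_-}^t\sum_{j=2}^i\frac{j+1}{2u}\sum_{\substack{i_1+\dots+i_j=i\\ i_1,\dots,i_j\ge1}}x_{i_1}(u)\cdots x_{i_j}(u)\,du .
\]
Let $w=1/(20L)$ and $F(t)=\sum_{i=1}^kx_i(t)w^i$, so that $F(t_-)=w$. For $0\le x\le1/2$ we have $\sum_{j\ge2}(j+1)x^j\le8x^2$. Hence, as long as $F\le2w$ on $[t_-,t]$,
\[
F(t)\le w+4\int_{t_-}^tF(u)^2\frac{du}u\le w+16Lw^2<2w .
\]
By continuity, $F\le2w\le1$ throughout, and $x_k\le(20L)^k$. A linear map into $\R^d$ has Hilbert--Schmidt norm at most $\sqrt d$ times its operator norm, so
\begin{equation}\label{eq:higher}
|\nabla^kS|\le\sqrt d\,k!\,(20LJ_{t_+})^k .
\end{equation}

\underline{Step 4}. Let $S=\sum_jS^{(j)}$ be the Hermite expansion and $P=\sum_{j\le m}S^{(j)}$. Recall that
\[
\|\nabla^kS\|_{L^2(\gamma)}^2=\sum_jj(j-1)\cdots(j-k+1)\|S^{(j)}\|_{L^2(\gamma)}^2 .
\]
For $m\ge2k$, \eqref{eq:jacobian} and \eqref{eq:higher} yield
\[
\|S-P\|_{L^2(\gamma)}^2\le(2/m)^k\|\nabla^kS\|_{L^2(\gamma)}^2\le d\,(C\ell^6/m)^k .
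\]
This is at most $de^{-k}\le\eta^2$ when $m$ is a large multiple of $\ell^6$. Multiplication by $\sigma$ maps $\rho_{t_+}$ to $\mu*\gamma_\sigma$. By \eqref{eq:start}, $G=\sigma P$ satisfies \eqref{eq:generator}.

\medskip
\underline{Part (ii)}. By \eqref{eq:sl} and Lemma~\ref{lem:cov}(ii), $\E|a_t(\theta_t)|^2\le C_0td$, so $\|v_t\|_{L^2(\rho_t)}\le\sqrt{C_0d}$. The $\W_2$-speed of $\rho_t$ is at most this norm \cite[Theorem 8.3.1]{AGS05}. Hence $\W_2(\gamma,\rho_t)\le t\sqrt{C_0d}$.

Take $t_-=\delta^2$ and $t_+=\delta^{-2}$. The map $F=\delta S$ is $\delta^{-1}$-Lipschitz and sends $\rho_{t_-}$ to $\mu*\gamma_\delta$. Therefore
\[
\W_2(F_\#\gamma,\mu)\le\delta^{-1}\W_2(\gamma,\rho_{t_-})+\delta\sqrt d\le C\delta\sqrt d ,
\]
and in particular $\|F\|_{L^2(\gamma)}\le C\sqrt d$. The Hermite truncation $G$ of $F$ at degree $m\ge\delta^{-4}$ satisfies $\|F-G\|_{L^2(\gamma)}^2\le d/(\delta^2m)\le\delta^2d$. This gives \eqref{eq:generator}. \qed

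\subsubsection{Proof of Proposition~\ref{prop:lower}}
Let $N=\binom bm\ge(b/m)^m\ge b^{m/2}$. For independent uniform signs $\xi_I$, indexed by the $m$-element subsets of $\{1,\dots,b\}$, put
\[
M_\xi(u)=N^{-1/2}\sum_I\xi_I\prod_{i\in I}u_i,\qquad h_\xi(x)=M_\xi\big(\chi(x_1),\dots,\chi(x_b)\big).
\]
Since $M_\xi$ is multilinear, the maximum of $|M_\xi|$ on $[-1,1]^b$ is attained at a vertex. By Hoeffding's inequality, it exceeds $b$ with probability at most $2^{b+1}e^{-b^2/2}\le0.01$. We condition $\xi$ on the complementary event. By multilinearity, the first and second partial derivatives of $M_\xi$ are then also bounded by $b$ on the cube. Thus
\[
|h_\xi|\le b,\qquad|\nabla h_\xi|\le b^2,\qquad\|\nabla^2h_\xi\|_{\op}\le b^3 .
\]
Let $\delta=1/(4b^3)$ and $\nu_b=N(0,I_b/2)$. As $\chi$ is odd and $m\ge2$, $(1+\delta h_\xi)\nu_b$ is a centered probability measure. It is $1$-strongly log-concave, because $\|\nabla^2\log(1+\delta h_\xi)\|_{\op}\le\frac13+\frac19$. Let $\mu_\xi$ be the product of $r=\lfloor d/b\rfloor$ copies of this measure and of $N(0,1/2)$ in the remaining coordinates.

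\underline{Part (i)}. Let $f$ be the sum of $h_\xi$ over the $r$ blocks. It is $\sqrt r\,b^2$-Lipschitz and has mean zero under $\nu*\gamma_\sigma$. Its mean under $\mu_\xi*\gamma_\sigma$ is $r\delta\varrho^m$, since terms with distinct subsets $I$ vanish by oddness. Using $r\ge d/(2b)$,
\[
\W_1^{(\sigma)}(\mu_\xi,\nu)\ge\frac{\sqrt r\,\varrho^m}{4b^5}\ge\frac{\sqrt d\,\varrho^m}{6b^{11/2}}\ge\frac{d^{1/4}\varrho^m}6 ,
\]
where we assumed $\varrho^m\ge0$, the other case being trivial.

\underline{Part (ii)}. We use Ingster's second moment method \cite{IS03}. We have $\int h_\xi h_{\xi'}\,d\nu_b=\beta N^{-1}\sum_I\xi_I\xi'_I$, where $\beta=(\E\chi(U)^2)^m\le1$. Let $\xi'$ be an independent copy of $\xi$. The second moment under $\nu^{\otimes n}$ of the density of $\E_\xi\mu_\xi^{\otimes n}$ is
\[
\E\Big(1+\frac{\delta^2\beta}N\sum_I\xi_I\xi_I'\Big)^{nr}\le0.99^{-2}\exp\Big(\frac{(nr)^2}{2N}\Big)\le1.04 .
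\]
Here we used $1+x\le e^x$, removed the conditioning, and used $nr\le\sqrt N/10$. The total variation is thus at most $\frac12\sqrt{0.04}$. \qed

\subsection{Proofs for Section~\ref{sec:gen}}
We begin with some identities. Let $g$ have polynomial growth and let $u=s-s_0>0$. If $\Prob(|Y_{s_0}|\le R)\ge1/2$, Bayes' formula gives
\[
\Prob\big(|Y_{s_0}-y|>r\mid Y_s=y\big)\le2\exp\Big(\frac{(|y|+R)^2-r^2}{2u}\Big).
\]
Conditional moments thus grow polynomially in $y$. So do $g_s$, $\nabla\psi_s$, and all their derivatives, locally uniformly in $s>s_0$. Since $\pi_s$ has Gaussian tails, this justifies the differentiations and integrations by parts below.

Define
\[
\Box=\partial_s-\tfrac12\Delta+\langle\nabla\psi_s,\nabla\rangle .
\]
The functions $e^{-\psi_s}$, $g_se^{-\psi_s}$, and $(\partial_i\psi_s)e^{-\psi_s}$ solve the heat equation $\partial_s=\frac12\Delta$. It follows that
\begin{equation}\label{eq:box}
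\Box g_s=0,\qquad\Box\partial_i\psi_s=0,\qquad\frac d{ds}\int F_s\,d\pi_s=\int\Box F_s\,d\pi_s ,
\end{equation}
the last for any $F_s$ with the growth properties above. The product rule is
\begin{equation}\label{eq:product}
\Box(FG)=F\,\Box G+G\,\Box F-\langle\nabla F,\nabla G\rangle .
\end{equation}
If $\Box F=0$ and $I$ is a list of coordinate indices, differentiating the equation gives
\begin{equation}\label{eq:split}
\Box\partial_IF=-\sum_{\emptyset\ne J\subset I}\big\langle\nabla\partial_J\psi_s,\nabla\partial_{I\setminus J}F\big\rangle ,
\end{equation}
where $J$ runs over sets of positions in the list. Finally, $g_s(Y_s)\to g(Y_{s_0})$ in $L^2$ as $s\downarrow s_0$, by martingale convergence.

\subsubsection{Proof of Proposition~\ref{prop:freq}}
Assume $\|g\|_{s_0}\ne0$. Then $N(s)=\|g_s\|_s^2$ is positive, because Gaussian convolution is injective. Put $\cE(s)=\|\nabla g_s\|_s^2$ and $R=\cE/N$.

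\underline{Step 1}. We show that $\omega R$ is nonincreasing. By \eqref{eq:box}--\eqref{eq:split},
\[
N'=-\cE,\qquad\cE'=-\int\Big(|\nabla^2g_s|^2+2\langle\nabla^2\psi_s\nabla g_s,\nabla g_s\rangle\Big)d\pi_s .
\]
For $L_s=\Delta-\langle\nabla\psi_s,\nabla\rangle$, Bochner's identity reads
\[
\|L_sg_s\|_s^2=\int\Big(|\nabla^2g_s|^2+\langle\nabla^2\psi_s\nabla g_s,\nabla g_s\rangle\Big)d\pi_s .
\]
Also $\cE=-\int g_sL_sg_s\,d\pi_s\le N^{1/2}\|L_sg_s\|_s$. Hence $\cE'\le-\cE^2/N-(\log\omega)'\cE$, and
\[
R'=\cE'/N+R^2\le-(\log\omega)'R .
\]

\underline{Step 2}. We show that $N(s)=O(s^{-m-1})$ as $s\to\infty$, with a constant that may depend on $d$, $\mu$, and $g$. After a translation, $V=Y_{s_0}$ is centered. Let $V'$ be an independent copy, $u=s-s_0$, and $\phi$ the density of $N(0,uI_d)$. By Jensen's inequality, $e^{-\psi_s}\ge e^{-\E|V|^2/(2u)}\phi\ge\phi/2$ for large $u$. Therefore
\[
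N(s)\le2\int\frac{\big(\E[g(V)\phi(y-V)]\big)^2}{\phi(y)}\,dy=2\,\E\big[g(V)g(V')e^{\langle V,V'\rangle/u}\big].
\]
By orthogonality, the terms of degree at most $m$ in the exponential series contribute zero. The remainder contributes at most
\[
2u^{-m-1}\,\E\big[|g(V)g(V')|\,|\langle V,V'\rangle|^{m+1}e^{|\langle V,V'\rangle|/u}\big].
\]
This expectation is bounded for large $u$, since $V$ is sub-Gaussian.

\underline{Step 3}. Suppose that $\omega(s_1)R(s_1)<k<m+1$ for some $s_1>s_0$ and some real $k$. By Step 1, $-(\log N)'=R\le k/s$ for large $s$. Then $s^kN(s)$ is eventually nondecreasing, which contradicts Step 2. So $R\ge(m+1)/\omega$ everywhere. Integrating $(\log N)'=-R$ finishes the proof. \qed

\subsubsection{Proof of Proposition~\ref{prop:score}}
The law of $X/\sqrt s$ is $(K/\sigma^2)$-tilt-stable. By scaling, it suffices to treat $s=1$, with constants depending on a stability parameter $K\ge1$. Let $s_0=1$, and let $g$ be $\partial_i\psi_1$ minus its orthogonal projection onto $\Pol_m$. Define
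\[
\Phi(u)=\int g_{1+u}\,\partial_i\psi_{1+u}\,d\pi_{1+u},\qquad0\le u\le1/K .
\]
Since $\partial_i$ commutes with convolution, $\partial_i\psi_s(Y_s)=\E[\partial_i\psi_1(Y_1)\mid Y_s]$. Thus $\Phi$ is continuous at zero, with $\Phi(0)=\|g\|_1^2$. We will show that $\Phi$ and its derivatives are very small at a small positive time, and then expand back to zero.

\underline{Step 1}. We record three estimates. First, Proposition~\ref{prop:freq} with $\omega(s)=se^{K/s}$ gives
\begin{equation}\label{eq:decay}
\|g_{1+u}\|_{1+u}\le\|g_{1+u/2}\|_{1+u/2}\le e^{-c_1mu}\|g\|_1,\qquad c_1=e^{-K}/6 .
\end{equation}

Second, $\nabla^2\psi_s\succeq-KI_d$ for $s\ge1$. Since $2/u-K\ge1/u$, the law of $Y_{1+u/2}$ given $Y_{1+u}=y$ is $(1/u)$-strongly log-concave. It depends on $y$ through the linear tilt $2y/u$. Apply Lemma~\ref{lem:cum}(i) to this law and the function $g_{1+u/2}$, then square and integrate over $y$. We obtain
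\begin{equation}\label{eq:gder}
\|\nabla^rg_{1+u}\|_{1+u}\le r!\,(4/u)^{r/2}e^{-c_1mu}\|g\|_1 .
\end{equation}

Third, every $\mu_{t,\theta}$ is again $K$-tilt-stable. By \eqref{eq:tweedie}, its convolution with $N(0,2KI_d)$ is $1/(4K)$-strongly log-concave. This convolution does not change cumulants of order at least three. Lemma~\ref{lem:cum}(ii), together with \eqref{eq:tweedie} for $k=2$, gives
\begin{equation}\label{eq:psider}
\|\nabla^k\psi_s(y)\|_\star\le k!\,(4K)^{k/2},\qquad k\ge2,\ s\ge1,\ y\in\R^d .
\end{equation}

\underline{Step 2}. The derivatives of $\Phi$ involve contractions of many tensors, which we must bound without factors of $d$. We do so by orienting the contractions, as in \cite{MS12}.

A \emph{network} is a finite multigraph with linearly ordered vertices, whose edges are directed from earlier to later vertices. The first vertex is the root. One non-root vertex carries an additional outgoing half-edge. We require each non-root vertex to have at least one incoming and at least one outgoing edge or half-edge. Let $k_w$ be the degree of the vertex $w$, counting the half-edge. Place $\nabla^{k_w}g_s$ at the root and $\nabla^{k_w}\psi_s$ at every other vertex. The \emph{value} of the network is obtained by contracting along all edges and giving the half-edge the index $i$. Its \emph{weight} is $\prod_wk_w!$.

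The value can be computed by starting with the tensor at the root and visiting the other vertices in order. Each one acts as a linear map from its incoming to its outgoing slots, tensored with the identity on the other slots. If the root has degree $r$, it follows that
\begin{equation}\label{eq:network}
|\text{value}|\le|\nabla^rg_s|\prod_{w\ne\text{root}}\|\nabla^{k_w}\psi_s\|_\star .
\end{equation}

\underline{Step 3}. We claim that for $j\ge1$, $\Box^j(g_s\partial_i\psi_s)$ is a signed sum of values of networks with $j$ edges, whose weights add up to at most $54^j(j!)^3$. For $j=1$ it equals $-\langle\nabla g_s,\nabla\partial_i\psi_s\rangle$, which comes from a network of weight $2$.

Apply $\Box$ to the value of a network with $j$ edges. By \eqref{eq:product} and \eqref{eq:split}, each resulting term is of one of three kinds.
\begin{enumerate}[(a)]
\item An edge is added between two distinct vertices. Direct it along the order.
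\item The root passes a nonempty set of its edges to a new vertex and is joined to it. Place the new vertex directly after the root.
\item A non-root vertex $w$ is replaced by two adjacent vertices, each receiving a nonempty set of the edges and half-edges at $w$. Both sets are nonempty because \eqref{eq:split} is applied with $F$ a first derivative of $\psi_s$. Since $w$ has both an incoming and an outgoing slot, the two vertices can be labeled so that $w_1$ inherits an incoming slot and $w_2$ an outgoing one. Put $w_1,w_2$ in the place of $w$, in this order.
\end{enumerate}
In each case the result is a network with $j+1$ edges.

The original network has at most $j+1$ vertices, so $q=\sum_w(k_w+1)\le3j+2$. Terms of kind (a) multiply the weight by $(k_w+1)(k_{w'}+1)$, and these factors add up to at most $q^2$. At a vertex of degree $k$, the factors for kind (b) or (c) add up to at most
\[
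\sum_{a=1}^k\binom ka\frac{(a+1)!\,(k-a+1)!}{k!}\le(k+1)^3 .
\]
The total weight is thus multiplied by at most $q^2+q^3\le54(j+1)^3$, which proves the claim.

\underline{Step 4}. In a network with $j$ edges, the root has degree at most $j$ and the degrees add up to $2j+1$. Combining Step 3 with \eqref{eq:box} and \eqref{eq:gder}--\eqref{eq:network},
\[
|\Phi^{(j)}(u)|\le C_2^j(j!)^3u^{-j/2}e^{-c_1mu}\|g\|_1,\qquad0<u\le1/K ,
\]
with $C_2\ge K$ depending only on $K$. The bound also holds for $j=0$, by \eqref{eq:decay} and $\|\partial_i\psi_s\|_s\le s^{-1/2}$.

Fix $k\ge1$ and put $\delta=(eC_2k^2)^{-2}$. Taylor's formula at $\delta$ gives
\[
|\Phi(0)|\le\sum_{j<k}\frac{\delta^j}{j!}|\Phi^{(j)}(\delta)|+\int_0^\delta\frac{u^{k-1}}{(k-1)!}|\Phi^{(k)}(u)|\,du .
\]
To see this, apply the formula to $\Phi(u_0)$ and let $u_0\downarrow0$. For $j\le k$ we have $C_2^j(j!)^2\delta^{j/2}\le e^{-j}$. Therefore
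\[
\|g\|_1^2=\Phi(0)\le\big(2e^{-c_1m\delta}+2e^{-k}\big)\|g\|_1 .
\]
With $k=\lceil m^{1/5}\rceil$, we conclude that $\|g\|_1\le4e^{-cm^{1/5}}$. \qed

\section{Concluding remarks}\label{sec:conclusion}

For log-concave distributions, Gaussian smoothing reduces the number of observations needed to estimate a Wasserstein distance to a quasi-polynomial in the dimension. No estimator reduces it to a polynomial, and the empirical measure does not share the gain. For tilt-stable distributions, polynomial score matching learns the smoothed law in quasi-polynomial time.

Three questions remain open. The first is the correct power of $\log(d/\epsilon)$ in the exponent, which our bounds place between $1$ and $6$. The second is whether Part (iv) of Theorem~\ref{thm:main} extends to all of $\cL_d$. The estimator in Part (i) searches a large net, and our proof of Proposition~\ref{prop:score} needs a covariance bound for every tilt. The third concerns the numerical value of the distance. Part (iv) produces accurate samplers for $\mu*\gamma_\sigma$ and $\nu*\gamma_\sigma$, but we have not shown that the transport problem between them can be solved in comparable time.

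\appendix

\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:cum}}\label{app:cum}
Let $\Lambda$ be the logarithmic Laplace transform of $\nu$. Define the Appell tensors $H_k(x)=\nabla_\theta^ke^{\langle\theta,x\rangle-\Lambda(\theta)}|_{\theta=0}$. We bound them by iterating the Poincar\'e inequality, a known device; see, e.g., \cite{LL22}. For $k\ge1$ they have mean zero. For a symmetric tensor $T$ with slices $T_l$, we have $\partial_l\langle T,H_k\rangle=k\langle T_l,H_{k-1}\rangle$. Thus
\[
\|\langle T,H_k\rangle\|_{L^2(\nu)}^2\le\lambda^2k^2\sum_l\|\langle T_l,H_{k-1}\rangle\|_{L^2(\nu)}^2 .
\]
By induction, $\|\langle T,H_k\rangle\|_{L^2(\nu)}\le k!\lambda^k|T|$. Symmetrization extends this to all $T$. The derivative in Part (i) is $\int gH_k\,d\nu$, so that part follows from the Cauchy--Schwarz inequality.

For Part (ii), let $M_{ab}=(a!\,b!)^{-1}\int H_a\otimes H_b\,d\nu$. As a map $(\R^d)^{\otimes b}\to(\R^d)^{\otimes a}$, it has norm at most $\lambda^{a+b}$. For small $\theta,\zeta$,
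\[
\Lambda(\theta+\zeta)-\Lambda(\theta)-\Lambda(\zeta)=\log\Big(1+\sum_{a,b\ge1}\langle\theta^{\otimes a},M_{ab}\zeta^{\otimes b}\rangle\Big).
\]
Compare the terms of degree $i\ge1$ in $\theta$ and $j\ge1$ in $\zeta$, where $i+j=k$. We find that $\kappa_k/(i!\,j!)$ is the symmetrization, on each side, of
\[
\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{\substack{a_1+\dots+a_r=i\\ b_1+\dots+b_r=j}}M_{a_1b_1}\otimes\dots\otimes M_{a_rb_r},
\]
where all parts are positive. There are $\sum_r\binom{i-1}{r-1}\binom{j-1}{r-1}=\binom{k-2}{i-1}$ terms, each of norm at most $\lambda^k$. Since $i!\,j!\binom{k-2}{i-1}\le k!$, the claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:select}}\label{app:select}
The polynomial maps in question form a space of dimension at most $d(2d+1)^m\le d^{4m}$. Its $L^2(\gamma)$-ball of radius $C_*\sqrt d$ has a $C_*\eta$-net of size $N$, with $\log N\le3d^{4m}\sqrt d/\eta$. For each net point $G$, select a $\mu\in\cL_d$ with $\W_1(G_\#\gamma,\mu*\gamma_\sigma)\le2C_*\eta$, if there is one. Call the selected measures $\mu_i$ and put $Q_i=\mu_i*\gamma_\sigma$. Since $\W_1(G_\#\gamma,G'_\#\gamma)\le\|G-G'\|_{L^2(\gamma)}$, each $Q=\mu*\gamma_\sigma$ with $\mu\in\cL_d$ is within $4C_*\eta$ of some $Q_i$.

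Let $\cF$ contain one optimal $1$-Lipschitz dual function for each pair $(Q_i,Q_j)$, and write $\|\cdot\|_\cF$ for the corresponding supremum seminorm. Add independent $\gamma_\sigma$ noise to the observations, and let $\hat Q_n$ be the resulting empirical measure. Choose $\hat\jmath$ to minimize $\|Q_j-\hat Q_n\|_\cF$, and set $\tilde\mu_n=\mu_{\hat\jmath}$. For every $i$,
\[
\W_1(Q_{\hat\jmath},Q_i)=\|Q_{\hat\jmath}-Q_i\|_\cF\le2\|Q_i-\hat Q_n\|_\cF\le2\W_1(Q_i,Q)+2\|Q-\hat Q_n\|_\cF .
\]
Hence $\W_1(Q_{\hat\jmath},Q)\le12C_*\eta+2\|Q-\hat Q_n\|_\cF$. By \eqref{eq:borell}, Bernstein's inequality, and a union bound,
\[
\E\|Q-\hat Q_n\|_\cF\le C\sqrt d\Big(\sqrt{\frac{\log(2N)}n}+\frac{\log(2N)}n\Big)\le C\eta .
\]
This proves the lemma. \qed

\subsection{Proof of Corollary~\ref{cor:jackson}}\label{app:jackson}
Take $s_0=0$ and $k=m+1$, and let $g$ be $f$ minus its projection onto $\Pol_m$. By Proposition~\ref{prop:freq}, $N(s)=\|g_s\|_s^2\le(1+s)^{-k}N(0)$. The law of $X$ given $Y_s$ is $(1+1/s)$-strongly log-concave, and $\nabla f_s=s^{-1}\Cov(f(X),X\mid Y_s)$. Its Poincar\'e inequality gives $\|\nabla f_s\|_s\le(1+s)^{-1}\|\nabla f\|_0$. Since $\int g_sf_s\,d\pi_s\to0$ as $s\to\infty$, \eqref{eq:box} and \eqref{eq:product} yield
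\begin{align*}
N(0)&=\int_0^\infty\!\!\int\langle\nabla g_s,\nabla f_s\rangle\,d\pi_s\,ds\\
&\le\|\nabla f\|_0\Big(\int_0^\infty-N'(s)(1+s)^{k/2}ds\Big)^{1/2}\Big(\int_0^\infty(1+s)^{-k/2-2}ds\Big)^{1/2}.
\end{align*}
Integration by parts bounds the first integral by $2N(0)$, and the second equals $2/(k+2)$. Thus $N(0)\le4\|\nabla f\|_0^2/(k+2)$. \qed

\end{document}
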